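\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\LT}{\mathrm{LT}}

\title[A Short Proof of the Spectral Edge Large Deviations]{Spectral Edge in Sparse Random Graphs: A Short Proof of the Upper and Lower Tail Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Bhattacharya, and Ganguly determined the joint upper and lower tail large deviations of the $r$ largest eigenvalues of the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$ for $n^{-o(1)}\le np\ll\sqrt{\log n/\log\log n}$. We give a short elementary proof of both results, which treats the whole range of $p$ at once. For the upper tail, we split the vertices at a single degree threshold and compare eigenvalues with degrees by bounding row sums. This replaces the cycle removal process and the decomposition into stars. For the lower tail, the Ramsey-type argument is replaced by a look at the diagonal of one cubic polynomial in the adjacency matrix. The same polynomial gives the marginal lower tail of the $r$-th eigenvalue, which those authors left open.
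\end{abstract}

\maketitle

\section{Introduction}

The extreme eigenvalues of a sufficiently sparse random graph are created by its vertices of highest degree. Let $\cG_{n,p}$ be the random graph on $[n]=\{1,\ldots,n\}$ in which each edge is present independently with probability $p=p(n)$. Krivelevich and Sudakov \cite{KS} proved that its largest eigenvalue is typically asymptotic to the larger of $np$ and the square root of the maximum degree. Soshnikov and Sudakov \cite{SS} proved the analogue for random subgraphs of the hypercube. Benaych-Georges, Bordenave, and Knowles \cite{BBK} extended the comparison with degrees to the other edge eigenvalues, using a decomposition into stars and the concentration theorem of Le, Levina, and Vershynin \cite{LLV}.

The large deviations in the regime where the degrees dominate were found by Bhattacharya, Bhattacharya, and Ganguly \cite{BBG}. Later work has treated denser graphs \cite{Basak} and graphs with random edge weights \cite{GHN,GN}. For inhomogeneous graphs, a recent comparison of eigenvalues with degrees \cite{BK} proceeds by pruning the graph to a forest. Its error is of order $\sqrt{\log n/\log\log n}$, which is too large for the questions considered here.

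In this paper we reprove the two main theorems of \cite{BBG} in full generality. The only outside results used are Weyl's inequality, Harris's inequality, and Cayley's formula. The results are stated in Section \ref{sec:results}, and the argument is compared with earlier ones in Section \ref{sec:ideas}.

\subsection{Statements of the Main Results}\label{sec:results}

For a graph $F$ on $n$ vertices, write $\lambda_1(F)\ge\cdots\ge\lambda_n(F)$ for the eigenvalues of its adjacency matrix, $d_v(F)$ for the degree of $v$, and $d_{(1)}(F)\ge\cdots\ge d_{(n)}(F)$ for the ordered degrees. We omit $F$ when it is clear from the context, and all probabilities refer to $G\sim\cG_{n,p}$. The regime of interest is\footnote{We write $a_n\ll b_n$ for $a_n=o(b_n)$, and $\omega(1)$ for a quantity tending to infinity. The first condition in \eqref{eq:range} says that $np\ge n^{-o(1)}$. Implicit constants may depend on fixed parameters, and $n$ is always assumed large.}
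\begin{equation}\label{eq:range}
\log n\gg\log(1/np)\quad\text{and}\quad np\ll\sqrt{\frac{\log n}{\log\log n}}.
\end{equation}
The scale of the largest degrees is
\[
L=L_p:=\frac{\log n}{\log\log n-\log(np)}.
\]

\subsubsection{The Edge Eigenvalues}
For $\bm\delta=(\delta_1,\ldots,\delta_r)$, consider the events
\begin{align*}
\UT_r(\bm\delta)&=\{\lambda_i\ge(1+\delta_i)\sqrt L\text{ for all }1\le i\le r\},\\
\LT_r(\bm\delta)&=\{\lambda_i\le(1-\delta_i)\sqrt L\text{ for all }1\le i\le r\}.
\end{align*}
The following are Theorems 1.1 and 1.2 of \cite{BBG}. We prove them in Sections \ref{sec:ut} and \ref{sec:lt}.

\begin{thm}\label{thm:ut}
Assume \eqref{eq:range}, and fix $r\ge1$ and $\delta_1\ge\cdots\ge\delta_r>0$. Then
\[
\lim_{n\to\infty}\frac{-\log\P(\UT_r(\bm\delta))}{\log n}=\sum_{i=1}^r(2\delta_i+\delta_i^2).
\]
\end{thm}

\begin{thm}\label{thm:lt}
Assume \eqref{eq:range}, and fix $r\ge1$ and $0<\delta_1\le\cdots\le\delta_r<1$. Then
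\[
\lim_{n\to\infty}\frac1{\log n}\log\log\frac1{\P(\LT_r(\bm\delta))}=2\delta_r-\delta_r^2.
\]
\end{thm}

In Section \ref{sec:marginal} we show that the limit in Theorem \ref{thm:lt} is unchanged if only $\lambda_r$ is constrained. This answers the question in the remark closing \cite[Section 4]{BBG}.

\subsubsection{The Largest Degrees}
As in \cite{BBG}, both theorems are reduced to estimates for the degrees, which hold in a wider range of $p$. Below, $G-S$ denotes the subgraph of $G$ induced on the complement of $S$.

\begin{ppn}\label{ppn:degut}
Assume $n^{-o(1)}\le np\ll\log n$, and fix $x_1\ge\cdots\ge x_r>1$. Then
\[
\P\big(d_{(i)}\ge x_iL\text{ for all }1\le i\le r\big)=n^{-\sum_{i=1}^r(x_i-1)+o(1)}.
\]
\end{ppn}

\begin{ppn}\label{ppn:deglt}
Assume $n^{-o(1)}\le np\ll\log n$, and fix $0<x<1$ and $0<\beta<1-x$. Then
\begin{enumerate}
\item[(a)] $\P(d_{(1)}\le xL)\ge\exp(-n^{1-x+o(1)})$;
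\item[(b)] $\P\big(d_{(1)}(G-S)\le xL\text{ for some $S\subset[n]$ with }|S|\le n^\beta\big)\le\exp(-n^{1-x+o(1)})$.
\end{enumerate}
\end{ppn}

\subsection{Proof Ideas}\label{sec:ideas}

The estimates for the degrees are easy, and Section \ref{sec:degrees} is a condensed version of the arguments in \cite[Section 2]{BBG}. The simplification lies in the passage from eigenvalues to degrees.

\medskip
\noindent\textsf{The Upper Tail}: The proof in \cite{BBG} distinguishes two ranges of $p$. In one it uses three degree classes, controls long and short cycles, removes the cycles, and extracts disjoint stars. In the other it studies how the top degrees and eigenvalues are shared among tree components. We use a single threshold $a=\e\sqrt L$, and call a vertex heavy if its degree exceeds $a$. All we need to know about the graph is that from each vertex at most $a^2$ paths of length one or two lead to a heavy vertex (Lemma \ref{lem:paths}). Let $B$ be the part of the adjacency matrix joining heavy vertices to the others. A row sum bound then shows that $BB^\top$ is within $a^2$ of the diagonal matrix of degrees. This leads to $|\lambda_i-\sqrt{d_{(i)}}|\le2a$ for all $i\le n/2$ (Lemma \ref{lem:compare}).

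The observation that few high degree vertices lie within distance two of any vertex goes back to \cite{KS}. It was combined with a count of walks of length two in \cite{SS}, to bound the norm of a negligible subgraph. Here that count handles the main term as well.

\medskip
\noindent\textsf{The Lower Tail}: The lower bound on the probability comes from the positive correlation of decreasing events, as in \cite{BBG}. For the upper bound, we also follow \cite{BBG} in showing that a graph in $\LT_r(\bm\delta)$ has boundedly many vertices of large degree. There this is done with two auxiliary graphs, three families of test vectors, and Ramsey's theorem. We read it off the diagonal of $(A-\theta I)(A+\theta I)^2$, where $A$ is the adjacency matrix and $\theta=(1-\delta_r)\sqrt L$ (Lemma \ref{lem:cubic}). Testing a spectral measure against a polynomial is a classical device. For recent uses in spectral graph theory see \cite{AJZ} and \cite[Lemma 3.1]{AHL}; the latter uses the same moments at a vertex for a different problem.

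\section{Large deviations of the largest degrees: Proofs of Propositions \ref{ppn:degut} and \ref{ppn:deglt}}\label{sec:degrees}

\subsection{Preliminaries}

Write $\mu=np$, and assume in this section that $n^{-o(1)}\le\mu\ll\log n$. Put $w=(\log n)/\mu$, so that $1\ll\log w\ll\log n$. Since $L=\log n/\log w$ and $L/\mu=w/\log w$, we have
\begin{equation}\label{eq:L}
1\ll L\ll\log n,\qquad\mu\ll L,\qquad L\log(L/\mu)=(1+o(1))\log n.
\end{equation}
We will repeatedly use the union bound
\begin{equation}\label{eq:binom}
\P(\Bin(N,p)\ge m)\le\binom Nmp^m\le\Big(\frac{eNp}m\Big)^m\qquad\text{for integers }m\ge1.
\end{equation}

\begin{lem}\label{lem:tail}
If $N=\Theta(n)$ and $t=(x+o(1))L$ with $x>0$ fixed, then $\P(\Bin(N,p)\ge t)=n^{-x+o(1)}$. The same holds for $\P(\Bin(N,p)>t)$.
\end{lem}

\begin{proof}
Each probability equals $\P(\Bin(N,p)\ge m)$ for an integer $m=(x+o(1))L$. It is at least $\binom Nmp^m(1-p)^N\ge(Np/m)^me^{-O(\mu)}$ and at most $(eNp/m)^m$. By \eqref{eq:L}, both bounds have logarithm $-m\log(L/\mu)+O(L)=-(x+o(1))\log n$.
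\end{proof}

An event is \emph{decreasing} if it is preserved by deleting edges. Harris's inequality \cite{Harris} states that $\P(\bigcap_j\mathcal E_j)\ge\prod_j\P(\mathcal E_j)$ for any finite family of decreasing events $\mathcal E_j$.

\subsection{Proof of Proposition \ref{ppn:degut}}

On the event in question there are distinct vertices $v_1,\ldots,v_r$ such that each $v_i$ has at least $x_iL-r$ neighbors outside $\{v_1,\ldots,v_r\}$. For each of the at most $n^r$ choices of these vertices, the $r$ neighbor counts are independent $\Bin(n-r,p)$ variables. Lemma \ref{lem:tail} gives the upper bound.

For the lower bound, take disjoint sets $V_0,\ldots,V_r\subset[n]$ of size $N=\lfloor n/(r+1)\rfloor$. For $1\le i\le r$, the probability that some vertex of $V_i$ has at least $x_iL$ neighbors in $V_0$ is
\[
1-\big(1-n^{-x_i+o(1)}\big)^N=n^{1-x_i+o(1)},
\]
because $x_i>1$. These $r$ events are independent. As $x_1\ge\cdots\ge x_r$, together they imply $d_{(i)}\ge x_iL$ for all $i\le r$. \qed

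\subsection{Proof of Proposition \ref{ppn:deglt}}

The events $\{d_v\le xL\}$ are decreasing. Harris's inequality and Lemma \ref{lem:tail} therefore give $\P(d_{(1)}\le xL)\ge(1-n^{-x+o(1)})^n$, which proves (a).

In (b) we may enlarge $S$ to have size $\lfloor n^\beta\rfloor$, leaving at most $\exp(n^\beta\log n)$ choices. For each choice, fix disjoint sets $V_0,V_1\subset[n]\setminus S$ of size $N=\lfloor n/3\rfloor$. If $d_{(1)}(G-S)\le xL$, then every vertex of $V_1$ has at most $xL$ neighbors in $V_0$. These $N$ events are independent, so the probability in (b) is at most
\[
\exp(n^\beta\log n)\big(1-n^{-x+o(1)}\big)^N=\exp(-n^{1-x+o(1)}),
\]
where we used $\beta<1-x$. \qed

\section{Proof of Theorem \ref{thm:ut}}\label{sec:ut}

\subsection{Preliminaries}

From now on we assume \eqref{eq:range}. In addition to \eqref{eq:L}, we then have
\begin{equation}\label{eq:mu}
\mu\ll\sqrt L.
\end{equation}
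For $\mu\le1$ this follows from $L\to\infty$, and for $\mu\ge1$ from $L\ge\log n/\log\log n$.

We need two standard facts about real symmetric matrices \cite{HJ}. First, the operator norm is at most the largest absolute row sum: $\|M\|\le\max_v\sum_w|M_{vw}|$. Second, by Weyl's inequality, the ordered eigenvalues satisfy $|\lambda_i(M)-\lambda_i(M')|\le\|M-M'\|$ for all $i$.

\subsection{A Geometric Property}

Given $a\ge1$, call a vertex \emph{heavy} if its degree exceeds $a$. Let $\pi(v)$ be the number of paths with one or two edges which start at $v$ and end at a heavy vertex. (The vertices of a path are distinct.) Define
\[
\cM_a=\{\pi(v)\le a^2\text{ for all }v\in[n]\}.
\]
Deleting edges creates neither paths nor heavy vertices, so $\cM_a$ is decreasing.

\begin{lem}\label{lem:paths}
Fix $\e>0$ and let $a=\e\sqrt L$. Then $\P(\cM_a)\ge1-n^{-\omega(1)}$.
\end{lem}

\begin{proof}
Put $h=\lfloor a^{1/2}\rfloor$ and $k=\lfloor a^{3/2}\rfloor$. Consider the following two properties:
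\begin{enumerate}
\item[(i)] no two distinct vertices have $h$ or more common neighbors;
\item[(ii)] no vertex has $k$ or more other heavy vertices within distance two.
\end{enumerate}
If both hold, the paths counted by $\pi(v)$ have fewer than $k$ endpoints, and at most $h$ paths lead to each. Thus $\pi(v)\le hk\le a^2$. Since $h\to\infty$, property (i) fails with probability at most
\[
n^2(np^2)^h=n^2(\mu^2/n)^h\le n^{2-h/2}=n^{-\omega(1)}.
\]

Suppose (ii) fails at $v$. Join $k$ of these heavy vertices to $v$ along a breadth-first search tree. This gives a tree $T\subseteq G$ with $t$ edges, where $1\le t\le2k$. At least $ka/2$ edges of $G$ meet $V(T)$. As $a\ge8$ for large $n$, at least $m:=\lceil ka/4\rceil$ of them are not edges of $T$.

We take a union bound over $T$. By Cayley's formula there are $(t+1)^{t-1}$ trees on $t+1$ given vertices. Hence the expected number of trees in $G$ with between $1$ and $2k$ edges is
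\[
\sum_{t=1}^{2k}\binom n{t+1}(t+1)^{t-1}p^t\le\sum_{t=1}^{2k}n(e\mu)^t\le2knL^{2k}=n^{1+o(1)},
\]
because $k\log L\ll L\ll\log n$. For a fixed such tree $T$, at most $3kn$ pairs meet $V(T)$, and those which are not edges of $T$ are independent of the event $\{T\subseteq G\}$. By \eqref{eq:binom}, at least $m$ of them are present with probability at most $(3ek\mu/m)^m\le e^{-\gamma m}$, where
\[
\gamma:=\log\frac a{12e\mu}\longrightarrow\infty
\]
by \eqref{eq:mu}. So (ii) fails with probability at most $n^{1+o(1)}e^{-\gamma m}$. Finally, $m=\Theta(L^{5/4})$, and \eqref{eq:L} gives
\[
\log n=(1+o(1))L\log(L/\mu)=O(L\gamma+L\log L)=o(\gamma m).
\]
Therefore $n^{1+o(1)}e^{-\gamma m}=n^{-\omega(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ut}}

On $\cM_a$, the eigenvalues and degrees are related by the following deterministic statement.

\begin{lem}\label{lem:compare}
Let $a\ge1$. Every graph in $\cM_a$ satisfies $|\lambda_i-\sqrt{d_{(i)}}|\le2a$ for all $1\le i\le n/2$.
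\end{lem}

We deduce the theorem before proving the lemma. Fix $0<\e<\delta_r/2$, let $a=\e\sqrt L$, and set
\[
\cU^\pm=\{d_{(i)}\ge(1+\delta_i\pm2\e)^2L\text{ for all }1\le i\le r\}.
\]
By Lemma \ref{lem:compare}, $\cU^+\cap\cM_a\subseteq\UT_r(\bm\delta)$ and $\UT_r(\bm\delta)\cap\cM_a\subseteq\cU^-$. Hence, by Lemma \ref{lem:paths},
\[
\P(\cU^+)-n^{-\omega(1)}\le\P(\UT_r(\bm\delta))\le\P(\cU^-)+n^{-\omega(1)}.
\]
Proposition \ref{ppn:degut} gives $\P(\cU^\pm)=n^{-\sum_i((1+\delta_i\pm2\e)^2-1)+o(1)}$. The theorem follows on letting $n\to\infty$ and then $\e\to0$. \qed

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $X$ be the set of heavy vertices and $Y=[n]\setminus X$. Write the adjacency matrix as
\[
A=A_X+A_Y+B+B^\top,
\]
where the $n\times n$ matrices $A_X$, $A_Y$, $B$ agree with $A$ on $X\times X$, $Y\times Y$, $X\times Y$, respectively, and vanish elsewhere.

The row sums of $A_Y$ are at most $a$, so $\|A_Y\|\le a$. The sum of row $v$ of $A_X^2$ counts the walks $v,u,w$ inside $X$. Such a walk either is a path, or has $w=v$ and corresponds to the path $v,u$. This row sum is thus at most $\pi(v)\le a^2$, so $\|A_X\|\le a$. The two matrices occupy disjoint diagonal blocks, and therefore
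\begin{equation}\label{eq:blocks}
\|A-(B+B^\top)\|\le a.
\end{equation}

Next let $D=\mathrm{diag}(d_1,\ldots,d_n)$, and consider row $v$ of $BB^\top-D$.
\begin{itemize}
\item If $v\in X$, the diagonal entry is minus the number of neighbors of $v$ in $X$. The other entries count the paths $v,u,w$ with $u\in Y$ and $w\in X$. The absolute row sum is at most $\pi(v)\le a^2$.
\item If $v\in Y$, the absolute row sum is $d_v\le a\le a^2$.
\end{itemize}
Hence $\|BB^\top-D\|\le a^2$. Let $\sigma_1\ge\cdots\ge\sigma_n\ge0$ be the singular values of $B$. Weyl's inequality gives $|\sigma_i^2-d_{(i)}|\le a^2$, and so
\begin{equation}\label{eq:singular}
|\sigma_i-\sqrt{d_{(i)}}|\le a.
\end{equation}

Since $B$ is supported on $X\times Y$, its rank $\rho$ is at most $n/2$, and the nonzero eigenvalues of $B+B^\top$ are $\pm\sigma_1,\ldots,\pm\sigma_\rho$. Thus $\lambda_i(B+B^\top)=\sigma_i$ for $i\le n/2$. The lemma now follows from \eqref{eq:blocks}, Weyl's inequality, and \eqref{eq:singular}.
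\end{proof}

\section{Proof of Theorem \ref{thm:lt}}\label{sec:lt}

\subsection{Lower Bound on $\P(\LT_r(\bm\delta))$}

Fix $0<\e<(1-\delta_r)/2$, and put $a=\e\sqrt L$ and $x=(1-\delta_r-2\e)^2$. On $\cM_a\cap\{d_{(1)}\le xL\}$, Lemma \ref{lem:compare} gives $\lambda_1\le(1-\delta_r)\sqrt L$, which implies $\LT_r(\bm\delta)$. Both $\cM_a$ and $\{d_{(1)}\le xL\}$ are decreasing. By Harris's inequality, Lemma \ref{lem:paths}, and Proposition \ref{ppn:deglt}(a),
\[
\P(\LT_r(\bm\delta))\ge\P(\cM_a)\,\P(d_{(1)}\le xL)\ge\exp(-n^{1-x+o(1)}).
\]
This is the required bound, since $1-x\to2\delta_r-\delta_r^2$ as $\e\to0$.

\subsection{Upper Bound on $\P(\LT_r(\bm\delta))$}

The error in Lemma \ref{lem:paths} is too large to be discarded here, so we use an inequality valid for every graph. Write $y_+=\max\{y,0\}$.

\begin{lem}\label{lem:cubic}
For every graph and every $\theta>0$,
\begin{equation}\label{eq:cubic}
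\theta\sum_v(d_v-\theta^2)_+\le\sum_{i:\,\lambda_i>\theta}(\lambda_i-\theta)(\lambda_i+\theta)^2.
\end{equation}
\end{lem}

Take $\theta=(1-\delta_r)\sqrt L$ and fix $x$ with $(1-\delta_r)^2<x<1$. On $\LT_r(\bm\delta)$, fewer than $r$ eigenvalues exceed $\theta$ and none exceeds $\sqrt L$. The right side of \eqref{eq:cubic} is then at most $4rL^{3/2}$. Each vertex of degree greater than $xL$ contributes at least $cL^{3/2}$ to the left side, where $c=(1-\delta_r)(x-(1-\delta_r)^2)>0$. So the set $S$ of these vertices has size at most $4r/c$, and $d_{(1)}(G-S)\le xL$. Proposition \ref{ppn:deglt}(b) gives
\[
\P(\LT_r(\bm\delta))\le\exp(-n^{1-x+o(1)}).
\]
Letting $x\downarrow(1-\delta_r)^2$ completes the proof of Theorem \ref{thm:lt}. \qed

\subsection{Proof of Lemma \ref{lem:cubic}}

Let $A$ be the adjacency matrix, with orthonormal eigenvectors $\phi_i$ for the eigenvalues $\lambda_i$, and let
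\[
q(z)=(z-\theta)(z+\theta)^2=z^3+\theta z^2-\theta^2z-\theta^3.
\]
For every vertex $v$ we have $A_{vv}=0$, $(A^2)_{vv}=d_v$, and $(A^3)_{vv}\ge0$. Since $q(z)\le0$ for $z\le\theta$,
\[
\theta(d_v-\theta^2)\le q(A)_{vv}=\sum_iq(\lambda_i)\phi_i(v)^2\le\sum_{i:\,\lambda_i>\theta}q(\lambda_i)\phi_i(v)^2.
\]
The last sum is nonnegative, so it also bounds $\theta(d_v-\theta^2)_+$. Summing over $v$ and using $\sum_v\phi_i(v)^2=1$ gives \eqref{eq:cubic}. \qed

\section{A Refinement: The Marginal Lower Tail}\label{sec:marginal}

The argument in \cite{BBG} relies on the constraint that $\LT_r(\bm\delta)$ places on $\lambda_1$. In Lemma \ref{lem:cubic} the much weaker bound $\lambda_1=O(\log n)$ is enough, and this can be arranged by deleting a few vertices.

\begin{thm}\label{thm:marginal}
Assume \eqref{eq:range}, fix $0<\delta<1$, and let $1\le r\le n^{o(1)}$. Then
\[
\P\big(\lambda_r\le(1-\delta)\sqrt L\big)=\exp\big(-n^{2\delta-\delta^2+o(1)}\big).
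\]
\end{thm}

\begin{proof}
As $\lambda_r\le\lambda_1$, the lower bound follows from Theorem \ref{thm:lt} for a single eigenvalue. For the upper bound, fix $0<\alpha<2\delta-\delta^2$, and choose $\beta$ and $x$ with $\alpha<\beta<1-x<2\delta-\delta^2$. Put $\theta=(1-\delta)\sqrt L$, $s=\lceil n^\alpha\rceil$, and $\ell=\lceil\log n\rceil$.

Let $S_0$ be the set of vertices of degree at least $4\ell$. If $|S_0|\ge s$, then some set of $s$ vertices meets at least $2s\ell$ edges. By \eqref{eq:binom} and $\mu\ll\ell$,
\[
\P(|S_0|\ge s)\le n^s\Big(\frac{e\mu}{2\ell}\Big)^{2s\ell}\le n^se^{-2s\ell}\le\exp(-n^\alpha).
\]

Now suppose $|S_0|<s$ and $\lambda_r(G)\le\theta$, and let $F=G-S_0$. By Cauchy's interlacing theorem \cite{HJ}, passing to a principal submatrix does not increase the $r$-th largest eigenvalue, so $\lambda_r(F)\le\theta$. Also $\lambda_1(F)\le d_{(1)}(F)\le4\ell$. For $F$, the right side of \eqref{eq:cubic} is therefore $O(r\ell^3)$. As $x>(1-\delta)^2$, each vertex of $S_1=\{v:d_v(F)>xL\}$ contributes at least $1$ to the left side, so $|S_1|\le n^{o(1)}$. Thus $S=S_0\cup S_1$ satisfies $|S|\le n^\beta$ and $d_{(1)}(G-S)\le xL$. By Proposition \ref{ppn:deglt}(b),
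\[
\P(\lambda_r\le\theta)\le\exp(-n^\alpha)+\exp(-n^{1-x+o(1)})\le2\exp(-n^\alpha).
\]
Letting $\alpha\uparrow2\delta-\delta^2$ finishes the proof.
\end{proof}

\end{document}
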